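\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{enumitem}
\setenumerate[0]{label={(\roman*)}}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\pd}{\partial}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
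\newtheorem{example}[theorem]{Example}

\title[Singular metrics and almost homogeneous manifolds]{Singular Hermitian metrics\\ and almost homogeneous Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study singular Hermitian metrics of non-negative Griffiths curvature on the tangent bundle of a Fano manifold with $b_2=1$. We assume that the variety of minimal rational tangents is not a union of linear spaces of positive dimension, a condition which is expected to exclude only the projective space. We prove that the inverse of every such metric is a Hermitian form with constant coefficients in the global holomorphic vector fields. It follows that the metric exists exactly when the automorphism group has an open orbit, and that a manifold without vector fields has no metrics of almost non-negative curvature. Neither regularity of the metric nor nefness of the tangent bundle is required. The main step is a rigidity theorem which holds for arbitrary vector bundles.
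\end{abstract}
\maketitle


\section{Introduction}\label{sec:intro}

Non-negative curvature is expected to force a complex manifold to have many symmetries. The model results are the theorems of Mori~\cite{mori} and Siu and Yau~\cite{si-ya} on the projective space, and Mok's uniformization of compact K\"ahler manifolds of non-negative bisectional curvature~\cite{mok-88}. Campana and Peternell~\cite{ca-pe} conjectured that all Fano manifolds with nef tangent bundle are homogeneous; a recent preprint~\cite{oai} reaches dimension six. The basic difficulty outside the K\"ahler setting is to produce any holomorphic vector field from a curvature inequality.

Ustinovskiy~\cite{us-16} found a member of the Streets--Tian family of Hermitian curvature flows~\cite{st-ti} (the HCF) which preserves Griffiths non-negativity, and proposed it as a tool for this problem. In~\cite{us-17} he studied the HCF on a homogeneous manifold $G/H$, compact or not, with an \emph{induced} metric, that is, a metric of the form
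\begin{equation}\label{eq:induced}
g^{-1}=\ev(h):=\sum h^{\alpha\bar\beta}s_\alpha\otimes\bar s_\beta .
\end{equation}
Here $\{s_\alpha\}$ is a basis of the Lie algebra of $G$ and $h$ is a constant positive definite Hermitian matrix. He observed that these are essentially the only known metrics of non-negative Griffiths curvature. In the present paper we ask whether non-negative curvature \emph{forces} the form~\eqref{eq:induced}, and we ask it for arbitrary singular metrics on a projective manifold $M$. There are three reasons for working in this generality.
\begin{enumerate}
\item It is the setting which includes non-compact homogeneous manifolds. If $G/H$ is an open orbit in $M$, then $\ev(h)$ extends to $M$ and degenerates along the boundary. Thus every \emph{almost homogeneous} manifold has a singular metric of non-negative curvature, although its tangent bundle is usually not nef.
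\item Hosono, Iwai and Matsumura~\cite{him} proved that a projective manifold with such a metric is a locally trivial fibration over a finite \'etale quotient of an abelian variety, with rationally connected fibers. This leaves the problem of describing the fibers, and Fano manifolds with $b_2=1$ are its primitive case.
\item Limits of smooth metrics of almost non-negative curvature are a priori only measurable, and their inverses may degenerate everywhere.
\end{enumerate}

It is convenient to work with the inverse tensor $\tilde g=g^{-1}$, regarded as a function on $T^*M$. The curvature condition says that this function is plurisubharmonic, and we call any such fiberwise Hermitian function, degenerate or not, a \emph{psh cometric}. Let $\mf g=\Gamma(M,TM)$. There are two cones to compare.
\begin{enumerate}
\item The cone of all psh cometrics. It is defined by a differential inequality, and for $M=\PP^n$ it is infinite-dimensional, since it contains all small perturbations of the Fubini--Study metric.
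\item The cone of those psh cometrics which have the form $\ev(h)$ with a Hermitian, possibly indefinite, $h\in\Sym^{1,1}(\mf g)$. It is finite-dimensional and consists of real algebraic tensors.
\end{enumerate}
We say that a Fano manifold with $b_2=1$ is of \emph{linear type} if its varieties of minimal rational tangents are unions of linear spaces of positive dimension (Definition~\ref{def:linear}). Hwang and Mok conjecture that $\PP^n$ is the only such manifold~\cite[\S1]{hm-04}. For all other manifolds the two cones coincide (Theorem~\ref{thm:main} and Corollary~\ref{cor:almost_homogeneous}).

\begin{theorem*}
Let $M$ be a Fano manifold of dimension at least two with $b_2(M)=1$, which is not of linear type. Then every psh cometric on $TM$ equals $\ev(h)$ for a unique $h\in\Sym^{1,1}(\mf g)$. In particular, $TM$ has a singular Hermitian metric of non-negative Griffiths curvature if and only if $M$ is almost homogeneous.
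\end{theorem*}

The proof does not use a flow. Along a rational curve on which $TM$ has a trivial summand, the curvature inequality becomes a linear equation for some of the components of $\tilde g$. This equation depends holomorphically on the curve in one index of $\tilde g$ and antiholomorphically in the other. By separating the two we obtain a holomorphic system of equations for the whole tensor (Section~\ref{sec:rigidity}), whose solutions are controlled by global sections (Section~\ref{sec:equations}). The separation is impossible when only finitely many minimal curves pass through a general point. This case includes all Fano threefolds with $b_2=1$ other than $\PP^3$ and the quadric, and it needs a different argument, which we give in Section~\ref{sec:tangent}.

The closest earlier work is that of Hwang and Mok. They used the trivial summands, together with analytic continuation along rational curves, to prove rigidity of generically finite maps onto $M$ under the same hypothesis~\cite{hm-01,hm-03,hm-04}. An infinitesimal deformation of such a map is a multivalued holomorphic vector field $\{v_i\}$, so in our terms they deal with the special cometrics $\sum v_i\otimes\bar v_i$. For a general psh cometric there are no holomorphic vector fields to start from. The use of zeros of the curvature to constrain a semipositive metric goes back to Mok's work on compact Hermitian symmetric spaces~\cite{mok-87}.

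Finally, in Section~\ref{sec:applications} we apply the theorem to metrics of almost non-negative curvature and to the HCF, and show that indefinite forms $h$ do occur. We do not prove the Campana--Peternell conjecture: nefness is not known to provide a psh cometric. The hypothetical manifolds of linear type other than $\PP^n$ also remain untreated.


\section{Singular metrics of non-negative curvature}\label{sec:metrics}

In this section we set up notation and describe a cometric along a single rational curve.

For a complex vector space $V$ we write $\Sym^{1,1}(V)\subset V\otimes\bar V$ for the space of Hermitian forms on $V^*$. The symbol $TM$ always means the holomorphic tangent bundle.

\begin{definition}
Let $\mc E$ be a holomorphic vector bundle on a connected complex manifold $M$. A \emph{psh cometric} on $\mc E$ is a section $\tilde g$ of $\Sym^{1,1}(\mc E)$, not necessarily continuous, such that the function $\xi\mapsto\tilde g(\xi,\bar\xi)$ is plurisubharmonic on the total space of $\mc E^*$. If $\det\tilde g\ne0$ almost everywhere, then $g=\tilde g^{-1}$ is called a \emph{singular Hermitian metric of non-negative Griffiths curvature}.
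\end{definition}

This is the usual notion of a positively curved singular metric, see~\cite{raufi,him}. For a smooth metric on $TM$ with Chern curvature $\Omega$ it means that $\Omega(v,\bar v,w,\bar w)\ge0$ for all $v,w$. A psh cometric is automatically positive semidefinite and locally bounded, so it can be differentiated as a distribution. It is determined by its values almost everywhere.

Formula~\eqref{eq:induced} defines a linear map $\ev$ from $\Gamma(M,\mc E)\otimes\overline{\Gamma(M,\mc E)}$ to sections of $\mc E\otimes\bar{\mc E}$. This map is injective, because a holomorphic function on $M\times\bar M$ is determined near the diagonal by its restriction to the diagonal. If $h\ge0$, then $\ev(h)$ is a psh cometric.

The next lemma is the only place where the curvature inequality enters. It is a form of the splitting theorem for flat quotients, see~\cite[Prop.\,5.2]{hosono} and~\cite[Theorem\,1.3]{him}; we include the short proof.

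\begin{lemma}\label{lemma:curve}
Let $\tilde g$ be a psh cometric on $\mc E$, let $f\colon\PP^1\to M$ be holomorphic, and let $\zeta\in\Gamma(\PP^1,f^*\mc E^*)$. Then $\tilde g(\,\cdot\,,\bar\zeta)$ is a holomorphic section of $f^*\mc E$.
\end{lemma}
\begin{proof}
The function $\tilde g(\zeta,\bar\zeta)$ is subharmonic on $\PP^1$, hence equal to a constant $c$. Let $\xi$ be a holomorphic section of $f^*\mc E^*$ over a disc with coordinate $t$, and put $\phi=\tilde g(\xi,\bar\zeta)$. For $\lambda\in\C$ and $\epsilon>0$ the function
\[
\epsilon^{-1}\bigl(\tilde g(\zeta+\epsilon\lambda\xi,\overline{\zeta+\epsilon\lambda\xi})-c\bigr)
=2\,\mathrm{Re}(\lambda\phi)+\epsilon|\lambda|^2\,\tilde g(\xi,\bar\xi)
\]
is subharmonic. So is its decreasing limit $2\,\mathrm{Re}(\lambda\phi)$ as $\epsilon\to0$. Since $\lambda$ is arbitrary, $\phi$ is harmonic. Replacing $\xi$ by $t\xi$ we see that $t\phi$ is harmonic as well. Hence $\pd_{\bar t}\phi=\pd_t\pd_{\bar t}(t\phi)=0$.
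\end{proof}


\section{Differential equations defined by rational curves}\label{sec:equations}

From now on $M$ is a Fano manifold of dimension $n\ge2$ with $b_2(M)=1$. Recall that $M$ is simply connected, that $\mathrm{Pic}(M)=\Z$, and that $M$ has no non-zero holomorphic forms of positive degree. A \emph{general} point of a variety is a point of a suitable dense Zariski open subset.

\begin{definition}
A \emph{family of curves} is a submersive morphism $F\colon\PP^1\times B\to M$, where $B$ is a smooth irreducible variety and the maps $f_b=F(\,\cdot\,,b)$ are non-constant.
\end{definition}

For instance, $B$ can be any component of the space of non-constant \emph{free} maps $f\colon\PP^1\to M$, i.e., maps with $f^*TM$ globally generated~\cite[II.3.5.4]{kollar}. We replace $B$ by a dense Zariski open subset whenever convenient.

\begin{lemma}\label{lemma:family}
Let $F$ be a family of curves.
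\begin{enumerate}
\item A general member $f_b$ avoids a given subvariety of codimension at least two. It meets a given prime divisor, and does so transversally.
\item If $\mc V\subsetneq TM$ is a saturated subsheaf, then $\deg f_b^*(TM/\mc V)\ne0$ for general $b$.
\item If $\mc V\subset TM$ is a saturated subsheaf closed under the Lie bracket, and the general member is tangent to $\mc V$, then $\mc V=TM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Preimages under $F$ preserve codimension and reducedness, and every prime divisor is ample. This gives (i). The quotient $N=TM/\mc V$ is locally free outside a subset of codimension two. If $\deg f_b^*N=0$, then $\det N$ is trivial, and $N^*\subset T^*M$ yields a non-zero holomorphic form of degree $\mathrm{rk}\,N$. This proves (ii). In case (iii) the Bott connection of $\mc V$ gives a holomorphic connection on $f_b^*N$, so the degree is zero and (ii) applies.
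\end{proof}

Let $\mc E$ be a vector bundle of rank $r$ on $M$. After shrinking $B$ we can fix an algebraic isomorphism
\[
F^*\mc E\simeq\mc O_{\PP^1}(a_1)\oplus\dots\oplus\mc O_{\PP^1}(a_r)
\]
on $\PP^1\times B$. Let $t$ be the affine coordinate on $\PP^1$, put $U=\C\times B$, and let $e_1,\dots,e_r$ be the resulting frame of $F^*\mc E$ on $U$, with the dual frame $e^1,\dots,e^r$. Define a differential operator $D$ on $U$ by
\begin{equation}\label{eq:D}
D\Bigl(\sum u_ie_i\Bigr)=\bigl(\pd_t^{m_1}u_1,\dots,\pd_t^{m_r}u_r\bigr),\qquad m_i=\max(a_i+1,0).
\end{equation}
A local holomorphic section is annihilated by $D$ precisely when its restriction to each curve extends to a section over the whole of $\PP^1$.

Holomorphic differential operators commute with multiplication by antiholomorphic functions. Therefore they act on the first factor of a distributional section of $\mc E\otimes\bar{\mc E}$, and this action commutes with the action of antiholomorphic operators on the second factor. In particular, for a psh cometric with $F^*\tilde g=\sum G_{ij}\,e_i\otimes\bar e_j$ we obtain the distribution
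\begin{equation}\label{eq:S}
S:=D(F^*\tilde g),\qquad S=\Bigl(\sum_jS_{ij}\,\bar e_j\Bigr)_{i=1}^r,\quad S_{ij}=\pd_t^{m_i}G_{ij}.
\end{equation}

\begin{proposition}\label{prop:extension}
If $S=0$ on a dense Zariski open subset $U_1\subset U$, then $\tilde g=\ev(h)$ for some $h\in\Sym^{1,1}(\Gamma(M,\mc E))$.
\end{proposition}
\begin{proof}
Let $M_0\subset F(U_1)$ be a dense affine open subset of $M$. We shrink it several times in the first two steps.

\medskip
\emph{Step 1. A system of equations on $M_0$.} Put $m=\max m_i$. For $u\in U_1$ and $x=F(u)$, the $r$ components of $D(F^*s)(u)$ are linear forms $\ell_{u,i}$ in the $m$-jet of a section $s$ at $x$. The jets annihilated by all $\ell_{u,i}$ with $u\in F^{-1}(x)\cap U_1$ form a subset of $J^m\mc E|_{M_0}$ with linear fibers. It is Zariski closed because $F$ is an open map. After shrinking $M_0$ it is a subbundle, and its annihilator has an algebraic frame $P_1,\dots,P_k$. We regard the $P_l$ as differential operators $\mc E\to\mc O$.

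We claim that for a distributional section $\tau$ of $\mc E$ over an open set $O\subset M_0$
\begin{equation}\label{eq:system}
D(F^*\tau)=0\ \text{ on }F^{-1}(O)\cap U_1\quad\Longleftrightarrow\quad P_1\tau=\dots=P_k\tau=0 .
\end{equation}
Indeed, near a point of $U_1$ choose coordinates $(x,y)$ with $F(x,y)=x$. The components of $D(F^*\tau)$ have the form $\sum_Ic_I(x,y)\,\pd_x^I\tau(x)$ with holomorphic $c_I$. Such an expression vanishes if and only if it vanishes, as a distribution in $x$, for each fixed $y$. The operators obtained by fixing $y$ are local sections of the bundle with the frame $P_l$, and finitely many of them generate this bundle near any given point. This proves~\eqref{eq:system}.

\medskip
\emph{Step 2. The system has finite type.} Let $\mc D$ be the sheaf of holomorphic differential operators on $M_0$, and let
\[
\mc Q=(\mc D\otimes\mc E^*)\big/\textstyle\sum_l\mc DP_l
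\]
be the coherent $\mc D$-module associated with~\eqref{eq:system}. Write $\alpha_u=dF_u(\pd_t)$. The operator $\ell_{u,i}$ has principal symbol $\xi(\alpha_u)^{m_i}e^i$ at a covector $\xi$, and the $e^i$ form a basis. Hence every covector $\xi\in T_x^*M$ of the characteristic variety $\mathrm{Ch}(\mc Q)$ annihilates
\[
\mc V_x=\mathrm{span}\{\alpha_u\mid u\in F^{-1}(x)\cap U_1\}.
\]
As in Step 1, we may assume that $\mc V$ is an algebraic subbundle of $TM_0$. By Lemma~\ref{lemma:family}(iii) we may also assume that the iterated brackets of its sections span $TM_0$.

We now use two standard theorems. The ideal of the characteristic variety of a coherent $\mc D$-module is closed under the Poisson bracket (Sato--Kawai--Kashiwara, Gabber; see~\cite[Theorem\,2.3.1]{htt}). A coherent $\mc D$-module whose characteristic variety lies in the zero section is a vector bundle with a flat connection~\cite[Prop.\,2.2.5]{htt}. The Poisson bracket of the symbols of two vector fields is the symbol of their commutator, so by the first theorem $\mathrm{Ch}(\mc Q)$ lies in the zero section. By the second, $\mc Q$ is locally isomorphic to a finite direct sum of copies of $\mc O$.

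Thus the holomorphic solutions of~\eqref{eq:system} form a local system $\mathbb L$ of finite rank on $M_0$. A distribution annihilated by all holomorphic vector fields is an antiholomorphic function. Therefore every distributional solution is locally of the form $\sum\bar\phi_\alpha s_\alpha$, where $\{s_\alpha\}$ is a basis of $\mathbb L$ and the $\phi_\alpha$ are holomorphic functions.

\medskip
\emph{Step 3. Holomorphic solutions extend to $M$.} Let $\Delta$ be a divisorial component of $M\setminus M_0$. By Lemma~\ref{lemma:family}(i) some curve $f_b$ crosses $\Delta$ transversally at a point $f_b(t_0)$ where $M\setminus M_0$ is smooth. Since $F$ is a submersion, there are a disc $K\ni t_0$ and an $(n-1)$-dimensional ball $B'\subset B$ through $b$ such that $F$ maps $K\times B'$ biholomorphically onto a neighborhood $O$ of $f_b(t_0)$.

Take $t_1\in K\cap\C$ with $f_b(t_1)\in M_0$. After shrinking $B'$, all germs $s$ of $\mathbb L$ at $f_b(t_1)$ are defined near $F(\{t_1\}\times B')$. They satisfy $D(F^*s)=0$, so the components of $F^*s$ are polynomials in $t$ of degrees at most $a_i$, with coefficients holomorphic on $B'$. Hence $F^*s$ extends to $\PP^1\times B'$, and $s$ extends holomorphically to $O$. In particular a small loop around $\Delta$ acts trivially on $\mathbb L$.

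Since $M$ is simply connected, the conjugates of such loops generate $\pi_1(M_0)$. So $\mathbb L$ is constant. Each of its sections extends across a non-empty open subset of every divisorial component of $M\setminus M_0$, and therefore extends to $M$ by the theorems of Thullen and Hartogs. We may thus view $\mathbb L$ as a subspace of $\Gamma(M,\mc E)$.

\medskip
\emph{Step 4.} By the hypothesis and Step 2, on a small ball $O\subset M_0$ we have $\tilde g=\sum s_\alpha\otimes\bar w_\alpha$ almost everywhere, with $w_\alpha\in\Gamma(O,\mc E)$. As $\tilde g$ is Hermitian, it also equals $\sum w_\alpha\otimes\bar s_\alpha$. By injectivity of $\ev$ on $O$ these two tensors coincide, so they define a Hermitian element $h\in\mathbb L\otimes\bar{\mathbb L}$. For the same reason $h$ does not depend on $O$. Thus the plurisubharmonic function $\tilde g$ equals the smooth function $\ev(h)$ almost everywhere on $\mc E^*$, and hence everywhere.
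\end{proof}


\section{Rigidity of cometrics on a vector bundle}\label{sec:rigidity}

We keep the notation of the previous section. Let $Z\subset F^*\mc E^*$ be the subbundle over $U$ spanned by those $e^j$ for which $a_j\le0$. Its fiber at $u=(t,b)$ is the subspace
\[
Z_u=\{\zeta(t)\mid\zeta\in\Gamma(\PP^1,f_b^*\mc E^*)\}\subset\mc E^*_{F(u)} .
\]

\begin{lemma}\label{lemma:partial}
For any psh cometric and any $j$ with $a_j\le0$ we have $S_{ij}=0$ and $\pd_{\bar t}G_{ij}=0$ for all $i$.
\end{lemma}
\begin{proof}
On each curve $e^j$ extends to a global section of $f_b^*\mc E^*$. By Lemma~\ref{lemma:curve} the section $\sum_iG_{ij}e_i$ is holomorphic on the whole curve. So for every $b$ the function $G_{ij}(\,\cdot\,,b)$ is a polynomial in $t$ of degree at most $a_i$. Since $G_{ij}$ is locally bounded, both identities follow from Fubini's theorem.
\end{proof}

The lemma only says that $S$ vanishes on $\bar Z$. To control the remaining components we move the curve while keeping one of its points fixed.

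\begin{definition}
A family of curves is \emph{spanning} for $\mc E$ if the following holds for general $u\in U$: as $u'$ runs over the connected component of $u$ in the fiber $F^{-1}(F(u))\cap U$, the subspaces $Z_{u'}$ span $\mc E^*_{F(u)}$.
\end{definition}

\begin{theorem}\label{thm:bundle}
Let $\mc E$ be a vector bundle on $M$ which admits a spanning family of curves. Then every psh cometric on $\mc E$ equals $\ev(h)$ for a unique $h\in\Sym^{1,1}(\Gamma(M,\mc E))$.
\end{theorem}
\begin{proof}
Near a general point $u\in U$ choose coordinates $(x,y)$ with $F(x,y)=x$, and trivialize $\mc E$ near $F(u)$. In this trivialization
\[
S=\sum_Ic_I(x,y)\,\pd_x^I\tilde g(x)
\]
with holomorphic matrices $c_I$. Since $\tilde g$ does not depend on $y$, we have $\pd_{\bar y}S=0$. By Lemma~\ref{lemma:partial} the contraction $S(\bar\zeta)$ vanishes for every holomorphic section $\zeta(x,y)$ of $Z$. Differentiating this identity with respect to $\bar y$ we get
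\[
S\Bigl(\overline{\pd_y^J\zeta}\Bigr)=0\qquad\text{for all multi-indices }J.
\]
A vector annihilated by all the covectors $\pd_y^J\zeta(u)$ is annihilated by $Z_{u'}$ for all $u'$ in the component of the fiber through $u$, by the identity theorem. So these covectors span $\mc E^*_{F(u)}$. Hence finitely many of the sections $\pd_y^J\zeta$ form a frame near $u$, and $S=0$ near $u$. It remains to apply Proposition~\ref{prop:extension}.
\end{proof}

\begin{remark}
In particular, a bundle with a spanning family has a singular metric of non-negative Griffiths curvature if and only if it is generated by global sections at a general point.
\end{remark}


\section{Cometrics on the tangent bundle}\label{sec:tangent}

We now take $\mc E=TM$. A \emph{minimal family} is a component of the space of non-constant free maps $\PP^1\to M$ of the least possible anticanonical degree. Its general member satisfies
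\[
f^*TM\simeq\mc O(2)\oplus\mc O(1)^{p}\oplus\mc O^{n-1-p}
\]
for some $p\ge0$, see~\cite[IV.2.9]{kollar}. For general $x\in M$ the tangent directions $[\alpha_u]$, $u\in F^{-1}(x)\cap U$, sweep out a dense subset of a subvariety $\mc C_x\subset\PP(T_xM)$ of pure dimension $p$, the \emph{variety of minimal rational tangents}. Either all of its components are linear subspaces or none is. We need two more facts from~\cite{hm-04}.
\begin{enumerate}
\item For general $u$, the affine tangent space of $\mc C_x$ at $[\alpha_u]$ is the fiber of $\mc O(2)\oplus\mc O(1)^p$, i.e., the annihilator of $Z_u$ (see the proof of~\cite[Prop.\,8]{hm-04}).
\item On a non-linear component of $\mc C_x$ the closures of the fibers of the Gauss map have no common point~\cite[Prop.\,13]{hm-04}. In particular, such a component is not a cone.
\end{enumerate}

\begin{definition}\label{def:linear}
The manifold $M$ is of \emph{linear type} if for each of its minimal families $p>0$ and the components of $\mc C_x$ are linear subspaces.
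\end{definition}

\begin{remark}\label{rk:linear}
Suppose that $\mc C_x$ is a single linear subspace. It then defines a subsheaf $\mc V\subset TM$ with $f_b^*(TM/\mc V)$ trivial. Lemma~\ref{lemma:family}(ii) gives $p=n-1$, and $M\simeq\PP^n$ by the theorem of Cho, Miyaoka and Shepherd-Barron (see~\cite[Prop.\,10]{hm-04}). Thus $M\not\simeq\PP^n$ is not of linear type as soon as $\mc C_x$ is irreducible. This is the case when $TM$ is nef: all rational curves are then free, so the universal family of minimal curves is smooth and proper over the simply connected manifold $M$, and has connected fibers.
\end{remark}

\begin{theorem}\label{thm:main}
Let $M$ be a Fano manifold of dimension $n\ge2$ with $b_2(M)=1$, which is not of linear type. Then every psh cometric on $TM$ equals $\ev(h)$ for a unique $h\in\Sym^{1,1}(\mf g)$, where $\mf g=\Gamma(M,TM)$.
\end{theorem}
\begin{proof}
Suppose first that some minimal family has non-linear $\mc C_x$. For general $x$, a component of $F^{-1}(x)\cap U$ dominates a component $\mc C^1_x$ of $\mc C_x$. If the corresponding subspaces $Z_u$ annihilate a vector $v\ne0$, then by (i) all general tangent spaces of $\mc C^1_x$ pass through $[v]$. The projection from $[v]$ then has positive-dimensional fibers on $\mc C_x^1$, so $\mc C^1_x$ is a cone. This contradicts (ii). Hence the family is spanning, and Theorem~\ref{thm:bundle} applies.

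Otherwise some minimal family has $p=0$. Choose in it a smooth irreducible subvariety $B$ of dimension $n-1$ through a general member, transversal to the orbit of $\mathrm{Aut}(\PP^1)$. After shrinking $B$ the map $F\colon\PP^1\times B\to M$ is \'etale. The theorem now follows from Proposition~\ref{prop:extension} and Proposition~\ref{prop:etale} below.
\end{proof}

An \'etale family defines a web of curves on $M$. In analyzing its branching we follow the approach of~\cite{hm-03,hwang-17}.

\begin{proposition}\label{prop:etale}
Assume that $F\colon\PP^1\times B\to M$ is \'etale, and let $\tilde g$ be a psh cometric on $TM$. Then $S=0$ on a dense Zariski open subset of $U$.
\end{proposition}
\begin{proof}
We have $F^*TM=T\PP^1\oplus TB$. We take $e_1=\pd_t$ and let $e_2,\dots,e_n$ be a frame of $TB$, so that $m_1=3$ and $m_2=\dots=m_n=1$. By Lemma~\ref{lemma:partial} we have $S_{ij}=0$ for $j\ge2$, and $S_{i1}=\overline{\pd_{\bar t}G_{1i}}=0$ for $i\ge2$. The only remaining component is
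\[
\sigma:=S_{11}=\pd_t^3G_{11}.
\]
Assume that $\sigma$ does not vanish on any dense Zariski open subset. We will construct a multivalued vector field on $\PP^1$ with too many zeros.

Let $M_1\subset M$ be a dense Zariski open subset such that $U_1=F^{-1}(M_1)$ lies in $U$ and is a finite covering of $M_1$. Near a point of $M_1$ the images of $\pd_t$ from the various sheets span line fields $W_1,\dots,W_d$, which we list without repetition. After shrinking $M_1$ they are pairwise distinct at every point. As $U_1$ is connected, the monodromy permutes them transitively. We pull these line fields back to $U_1$, number them so that $W_1=\C\,\pd_t$, and denote by $w_l$ a local algebraic generator of $W_l$. All of them become single-valued on a connected finite covering of $U_1$. By our assumption, a regular function on a dense open subset of this covering which annihilates $\bar\sigma$ is zero.

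\medskip
\emph{Step 1. Any two of the line fields span an integrable distribution.} For a vector field $v$ put
\[
N_lv=[w_l,v]\bmod W_l .
\]
Thus $N_lv=0$ means that $v$ preserves $W_l$. On the sheet which defines $W_l$ this equation reads $\pd_tv_j=0$ for $j\ge2$. So Lemma~\ref{lemma:partial} says that the conjugate operator $\bar N_l$, acting on the second factor, annihilates $\tilde g$. It commutes with $D$, and hence annihilates $\sigma\,\bar e_1$. After conjugation we get
\begin{equation}\label{eq:web}
N_l(\bar\sigma\,\pd_t)=(w_l\bar\sigma)\,\pd_t+\bar\sigma\,[w_l,\pd_t]\equiv0\pmod{W_l},\qquad l=2,\dots,d .
\end{equation}
Reducing modulo $W_1+W_l$ we conclude that $[w_l,\pd_t]\in W_1+W_l$. Every line field plays the role of $W_1$ on some sheet, so all the sums $W_i+W_l$ are integrable. Then $\sum_lW_l$ is closed under the bracket, and by Lemma~\ref{lemma:family}(iii) it is the whole tangent space at a general point. In particular $d\ge2$.

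\medskip
\emph{Step 2. Three of the line fields are coplanar.} The monodromy of $\pi_1(M_1)$ on $\{W_l\}$ is non-trivial. Since $M$ is simply connected, a small loop around some divisor acts non-trivially. By Lemma~\ref{lemma:family}(i) we can realize it as a loop $\gamma$ on a general curve $C=\PP^1\times\{b\}$. The field $W_1$ is single-valued along $C$, so we may assume that $\gamma$ takes $W_2$ to $W_3\ne W_2$. Since $[\pd_t,w_2]\in W_1+W_2$, the projection of $W_2$ to $TB$ is a constant line along $C$. Hence $W_1+W_2=W_1+W_3$, that is, $W_1\subset W_2+W_3$. After shrinking $M_1$ we may therefore assume that $W_2,\dots,W_d$ span the tangent space at every point of $U_1$.

\medskip
\emph{Step 3. Symmetries of the web.} By Step 1, equations~\eqref{eq:web} have the form $w_l\bar\sigma=\lambda_l\bar\sigma$ with algebraic functions $\lambda_l$. By Step 2 they imply $\pd\bar\sigma=\bar\sigma\,\theta$ for an algebraic $1$-form $\theta$. Both $d\theta$ and $\theta(w_l)-\lambda_l$, $l\ge 2$, annihilate $\bar\sigma$, so they vanish. In particular $\theta$ is holomorphic on all of $U_1$. Put locally $\phi=\exp\int\theta$. Then $v_1=\phi\,\pd_t$ is, up to a constant factor, the only holomorphic section of $W_1$ which preserves all the line fields. Moreover $\pd(\bar\sigma/\phi)=0$, so
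\begin{equation}\label{eq:sigma}
\sigma=q\,\bar\phi\qquad\text{with $q$ holomorphic.}
\end{equation}
In particular $\sigma$ is real analytic on $U_1$ and does not vanish on any open set.

By transitivity each $W_l$ has a nowhere vanishing section $v_l$ preserving all the line fields, again unique up to a constant. Let $B'\subset B$ be a small ball around a general point, so that $U'=U_1\cap(\PP^1\times B')$ is the complement of finitely many disjoint graphs over $B'$. For $l\ge2$ the equation $N_1v_l=0$ says that
\[
v_l=\psi_l\,\pd_t+\nu_l(b),
\]
where $\nu_l$ is a nowhere vanishing vector field on $B'$. So $v_l$ is the unique vector of $W_l$ projecting to $\nu_l$. Consequently $v_l$ is algebraic in $t$, and it branches on $U'$ exactly as $W_l$ does. For any loop $\delta$ in $U'$ the difference $\delta v_l-v_l$ lies in $W_1$ and preserves all the line fields. Hence
\begin{equation}\label{eq:difference}
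\delta v_l-v_l\in\C\,v_1,\qquad\text{and}\qquad\delta v_l-v_l\ne0\ \text{ if }\ \delta W_l\ne W_l .
\end{equation}
We normalize $v_3=\gamma v_2$ and $v_1=v_3-v_2$. Then $v_1$ is algebraic in $t$, and the monodromy on $U'$ multiplies it by roots of unity. We have $\gamma v_1\ne v_1$, since otherwise $\gamma^kv_2=v_2+kv_1$ would give infinitely many branches of $v_2$.

Thus on each curve $C=\PP^1\times\{b\}$, $b\in B'$, some tensor power of $v_1$ is a rational section. The orders of $v_1$ at the points of $C$ are rational numbers with
\begin{equation}\label{eq:orders}
\sum_{t_0\in C}\mathrm{ord}_{t_0}v_1=2 .
\end{equation}
They are not all integers, so at least two of them are not integers.

\medskip
\emph{Step 4. For almost every $b\in B'$ all the orders are non-negative.} The function $\phi$ is multivalued in $t$, so $\pd_t^3\phi\not\equiv0$. By~\eqref{eq:sigma},
\[
q\,\overline{\pd_t^3\phi}=\pd_{\bar t}^3\pd_t^3G_{11},
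\]
and the right-hand side is real. Therefore the meromorphic function $q/\pd_t^3\phi$ is a real constant $c\ne0$, and $\sigma=c\,\pd_t^3|\phi|^2$. The real function $G_{11}-c|\phi|^2$ is single-valued on $U'$ and is annihilated by $\pd_t^3$, hence also by $\pd^3_{\bar t}$. For almost every $b$ it therefore agrees almost everywhere on $C$ with a polynomial of degree at most two in each of $t$ and $\bar t$. Since $\tilde g$ is bounded, we have $G_{11}=O\bigl((1+|t|^2)^2\bigr)$ on $C$, and the same bound follows for $|\phi|^2$. So $v_1$ is bounded on $C$ in the round metric.

\medskip
\emph{Step 5. Every non-integer order is greater than one.} Let $t_0\in C$ be a point of non-integer order and let $\delta$ be a small loop around it. Since $\delta$ moves $v_1=v_3-v_2$, it moves $W_l$ for $l=2$ or $l=3$. The image of $t_0$ is a general point of a divisorial component $\Delta$ of $M\setminus M_1$, and the curve crosses $\Delta$ transversally. Choose coordinates $z_1,\dots,z_n$ on $M$ at this point with $\Delta=\{z_1=0\}$ and $W_1=\C\,\pd/\pd z_1$.

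The sheet which defines $W_l$ belongs to a connected component of the preimage of the punctured polydisc. This component has coordinates $(\tau,z_2,\dots,z_n)$, where $\tau\ne0$, $\tau^k=z_1$ and $k\ge2$. Being algebraic, the line field $W_l$ has a nowhere vanishing holomorphic generator $w$ near a general point of $\{\tau=0\}$.

We claim that $w$ is tangent to $\{\tau=0\}$. If not, an integral curve of $w$ crosses this hypersurface. Away from the crossing it lies in a compact fiber $\PP^1\times\{b'\}$, so at the crossing it accumulates at a point of $\PP^1\times B$. The map $F$ is biholomorphic near that point, which forces $k=1$. This proves the claim.

It follows that $dz_1(w)=k\tau^{k-1}d\tau(w)=O(z_1)$, while $dz_2(w),\dots,dz_n(w)$ do not all vanish at $\tau=0$. The components $dz_2(v_l),\dots,dz_n(v_l)$ are constant along $C$, because $v_l$ preserves $W_1$. Hence $v_l$ is a bounded multiple of $w$, and $dz_1(v_l)=O(z_1)$ on $C$. The same holds for $\delta v_l$. By~\eqref{eq:difference} we get $v_1=O(z_1)$. So the order of $v_1$ at $t_0$ is at least one, and it is not an integer.

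\medskip
By Steps 4 and 5 the sum in~\eqref{eq:orders} is greater than two. This contradiction proves the proposition.
\end{proof}


\section{Almost homogeneous manifolds and the HCF}\label{sec:applications}

In this section $M$ satisfies the assumptions of Theorem~\ref{thm:main}. Recall that $M$ is \emph{almost homogeneous} if $\mathrm{Aut}^0(M)$ has an open orbit, or equivalently, if $\mf g\to T_xM$ is surjective at some point.

\begin{corollary}\label{cor:almost_homogeneous}
The following are equivalent:
\begin{enumerate}
\item[1.] $TM$ has a singular Hermitian metric of non-negative Griffiths curvature;
\item[2.] $M$ is almost homogeneous.
\end{enumerate}
More generally, the rank of a psh cometric at any point $x$ is at most the dimension of the orbit of $x$, and this bound is attained at all points by a single cometric.
\end{corollary}
\begin{proof}
The rank of $\ev(h)$ at $x$ is at most the rank of $\mf g\to T_xM$, with equality if $h$ is positive definite. In the latter case $\ev(h)$ is a psh cometric. By Theorem~\ref{thm:main} every psh cometric has the form $\ev(h)$.
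\end{proof}

\begin{example}
Let $M$ be a Fano threefold with $b_2=1$ other than $\PP^3$ and the quadric. It is covered by rational curves of anticanonical degree two~\cite{is-pr}, so $p=0$ and the corollary applies. By~\cite{kps}, the group $\mathrm{Aut}(M)$ has dimension at least three only for the quintic del Pezzo threefold and for the Mukai--Umemura threefold, and both are almost homogeneous. So exactly four Fano threefolds with $b_2=1$ carry a singular metric of non-negative Griffiths curvature: these two, $\PP^3$ and the quadric. In particular, this property is lost under small deformations of the Mukai--Umemura threefold.
\end{example}

Since Theorem~\ref{thm:main} requires no regularity, it applies to weak limits. Fix a K\"ahler metric $g_0$ on $M$ with the K\"ahler form $\omega$.

\begin{corollary}\label{cor:gap}
Assume that for every $\epsilon>0$ there is a smooth Hermitian metric $g$ on $M$ whose Chern curvature satisfies
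\[
\Omega(v,\bar v,w,\bar w)\ge-\epsilon\,g_0(v,\bar v)\,g(w,\bar w)\qquad\text{for all }v,w\in TM .
\]
Then $M$ has a non-zero holomorphic vector field.
\end{corollary}
\begin{proof}
Take such metrics $g_k$ with $\epsilon_k\to0$. Their inverses satisfy $\sqrt{-1}\,\pd\bar\pd\log\tilde g_k\ge-\epsilon_k\omega$ on the complement of the zero section in $T^*M$. The functions $u_k=\log(\tilde g_k/\tilde g_0)$ descend to the projectivized cotangent bundle, and their Levi forms are uniformly bounded below. Rescale $g_k$ so that $\max u_k=0$. By the compactness theorem for quasi-plurisubharmonic functions, a subsequence of $u_k$ converges in $L^1$ and almost everywhere to an integrable function $u$.

We may also assume that the bounded tensors $\tilde g_k\le\tilde g_0$ converge weakly to a bounded measurable section $\tilde g$ of $\Sym^{1,1}(TM)$. As a function on $T^*M$ it equals $e^u\tilde g_0$ almost everywhere, so it is non-zero. If $\rho$ is a local potential of $\omega$, then $\tilde g$ is the weak limit of the psh cometrics $e^{\epsilon_k\rho}\tilde g_k$. Hence the convolutions of $\tilde g$ with radial kernels in local coordinates are smooth psh cometrics. They decrease to a psh cometric which equals $\tilde g$ almost everywhere. By Theorem~\ref{thm:main} we get $\mf g\ne0$.
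\end{proof}

The hypothesis of Corollary~\ref{cor:gap} implies that $TM$ is nef. By Remark~\ref{rk:linear} the corollary therefore holds for every Fano manifold with $b_2=1$.

We now return to the flow. By~\cite[Cor.\,3.2]{us-17}, in terms of the inverse metric the HCF reads
\begin{equation}\label{eq:HCF}
\pd_t\tilde g^{i\bar j}=\tilde g^{k\bar l}\pd_k\pd_{\bar l}\tilde g^{i\bar j}-\pd_k\tilde g^{i\bar l}\,\pd_{\bar l}\tilde g^{k\bar j}.
\end{equation}
The computation in~\cite[Prop.\,3.5]{us-17}, which is a polynomial identity in $h$, shows that for $\tilde g=\ev(h)$ the right-hand side equals $\ev(h^\#)$, where
\[
h^\#=\frac12\sum h^{\alpha\bar\beta}h^{\gamma\bar\delta}\,[s_\alpha,s_\gamma]\otimes\overline{[s_\beta,s_\delta]} .
\]
Together with Theorem~\ref{thm:main} and injectivity of $\ev$, this shows that the ODE found in~\cite{us-17} accounts for all solutions of non-negative curvature.

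\begin{corollary}\label{cor:HCF}
Every smooth family of psh cometrics on $TM$, degenerate or not, which solves~\eqref{eq:HCF} has the form $\tilde g(t)=\ev(h(t))$ with $\pd_th=h^\#$.
\end{corollary}

In these statements one has to allow indefinite $h$, even for smooth metrics on a homogeneous manifold.

\begin{example}[Quadrics]
Let $M\subset\PP^{n+1}$ be a smooth quadric with $n\ge4$. Then $\mf g^*\simeq\Lambda^2\C^{n+2}$, and the map $\mu\colon T^*M\to\mf g^*$ dual to the evaluation takes values in decomposable bivectors $x\wedge\xi$. Its differential takes values of the form $\dot x\wedge\xi+x\wedge\dot\xi$, which lie in the closed cone $R$ of bivectors of rank at most four.

Fix a Hermitian product on $\mf g^*$ and a unit bivector $a$ of rank six. The maximum $\lambda$ of $|\langle b,a\rangle|^2$ over unit vectors $b\in R$ is less than one. For $1<c<1/\lambda$ put
\[
h(b,\bar b)=|b|^2-c\,|\langle b,a\rangle|^2 .
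\]
This form is negative at $a$ and positive on $R\setminus\{0\}$. Hence $\ev(h)=h(\mu,\bar\mu)$ is positive definite on the fibers of $T^*M$, and its Levi form $h(d\mu,\overline{d\mu})$ is non-negative. So $\ev(h)^{-1}$ is a smooth metric of non-negative Griffiths curvature. Since $\ev$ is injective, it is not induced by any positive definite form on $\mf g$.
\end{example}


\end{document}
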